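\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\chDP}{\chi_{DP}}
\newcommand{\ZDP}{Z_{DP}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\title{A sharp DP-colouring analogue of Ohba's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn, Kostochka and Zhu proved that the DP-chromatic number of the join $G\vee K_k$ equals its chromatic number once $k$ is large. Let $\ZDP(n)$ be the least $k$ that works for all graphs $G$ on $n$ vertices. The known bounds were $n^2/4-O(n)$ from below and $n^2-O(n)$ from above. We close this gap by showing that $\ZDP(n)\le n^2/4$ for all large $n$. We also show that, for large $\chi$, every $\chi$-chromatic graph with fewer than $\chi+2\sqrt{\chi-1}-2$ vertices has DP-chromatic number $\chi$. This DP version of the Noel--Reed--Wu theorem is best possible to within two vertices.

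The proofs follow an idea that Sikora introduced for the Alon--Tarsi number: remove the universal vertices and treat each colour class as one vertex of a multigraph. We show that the degeneracy of this multigraph bounds the number of universal vertices needed, up to an error of $O(n^{3/2})$. This gives asymptotic formulas for dense connected bipartite graphs and for balanced complete multipartite graphs with a fixed number of parts. The universal vertices are removed by a random greedy colouring, which we analyse with a submartingale.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite, and they are simple unless we call them multigraphs. For a graph $G$ and an integer $k\ge0$, the \emph{join} $G\vee K_k$ is formed by adding $k$ \emph{universal vertices} to $G$, each adjacent to all other vertices, old and new.

A \emph{$q$-fold cover} of $G$ consists of pairwise disjoint \emph{lists} $L(v)$, $v\in V(G)$, each containing $q$ \emph{colours}, and of a matching between $L(v)$ and $L(v')$ for every edge $vv'$ of $G$. Two colours are \emph{adjacent} if one of these matchings joins them. A \emph{colouring} of the cover selects one colour from each list so that no two selected colours are adjacent. The \emph{DP-chromatic number} $\chDP(G)$, introduced by Dvo\v r\'ak and Postle \cite{DP}, is the least $q$ for which every $q$-fold cover has a colouring. Every list assignment gives a cover, so the choice number $\ch(G)$ satisfies
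\[
\chi(G)\le\ch(G)\le\chDP(G).
\]

Ohba \cite{Ohba} showed that the first inequality becomes an equality when enough universal vertices are added. Noel, Reed and Wu \cite{NRW} proved his conjecture that $\ch(G)=\chi(G)$ whenever $|V(G)|\le2\chi(G)+1$. Bernshteyn, Kostochka and Zhu \cite{BKZ} began the study of both statements for DP-colouring. They defined
\[
\ZDP(G)=\min\{k\ge0:\chDP(G\vee K_k)=\chi(G)+k\},\qquad \ZDP(n)=\max_{|V(G)|=n}\ZDP(G),
\]
and proved that $\ZDP(G)\le3e(G)$, where $e(G)$ is the number of edges, and that $\ZDP(n)$ is quadratic. Consequently the smallest $\chi$-chromatic graph with $\chDP>\chi$ has $\chi+\Theta(\sqrt\chi)$ vertices. Zhang and Dong \cite{ZD} lowered the upper bound to $\lceil2.4\,e(G)\rceil$. The best estimates for the extremal function, from \cite{BKZ} and \cite{ZD} respectively, were
\begin{equation}\label{eq:old}
\frac{n^2}4-O(n)\ \le\ \ZDP(n)\ \le\ n^2-\frac{n+3}2 .
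\end{equation}
This paper determines the leading constant in both problems.

\subsection{The number of universal vertices}
The lower bound in \eqref{eq:old} is the correct one.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
\Bigl\lfloor\frac{(n-2)^2}4\Bigr\rfloor\ \le\ \ZDP(n)\ \le\ \Bigl\lfloor\frac{n^2}4\Bigr\rfloor .
\]
\end{theorem}

The two sides differ by $n-1$. We deduce the upper bound from the following counterpart of the theorem of Noel, Reed and Wu.

\begin{theorem}\label{thm:few}
There is a constant $\chi_0$ such that every graph with chromatic number $\chi\ge\chi_0$ and with fewer than
\[
\chi+2\sqrt{\chi-1}-2
\]
vertices has DP-chromatic number $\chi$.
\end{theorem}

For every $\chi\ge2$ there is a $\chi$-chromatic graph on $\chi+\lceil2\sqrt{\chi-1}\,\rceil$ vertices whose DP-chromatic number exceeds $\chi$ (Corollary~\ref{cor:sharp}). Hence, for large $\chi$, the order of the smallest such graph is one of three consecutive integers.

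\subsection{Passing to a multigraph}
Sikora \cite{Sikora} recently studied the least $k$ for which the Alon--Tarsi number of $G\vee K_k$ equals $\chi(G)+k$; he denotes it by $f(G)$. He proved that, for uniquely colourable $G$, the number $f(G)$ can be read off from a multigraph with one vertex for each colour class of $G$ and no vertex for $K_k$. Our results come from carrying this collapse over to DP-colouring.

Let $V_1,\dots,V_\chi$ be the classes of a proper colouring of $G$. The \emph{quotient multigraph} $M$ is obtained by contracting each class to a vertex and keeping all parallel edges. Its \emph{degeneracy} $d(M)$ is the least $d$ for which the classes can be ordered so that each sends at most $d$ edges to the classes before it.

\begin{theorem}\label{thm:collapse}
Let $G$ have $n$ vertices, and let $M$ be the quotient multigraph of a proper $\chi(G)$-colouring of $G$. Then
\[
\ZDP(G)\le d(M)+O(n^{3/2}),
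\]
with an absolute implied constant.
\end{theorem}

The earlier bounds charge more than two universal vertices for every edge of $G$. Apart from the error term, Theorem~\ref{thm:collapse} charges one, and it does so only for edges at a single colour class.

\subsection{Values for particular graphs}
Write $K_{m\star\chi}$ for the complete $\chi$-partite graph with parts of size $m$, and $\Delta(G)$ and $\alpha(G)$ for the maximum degree and the independence number.

\begin{corollary}\label{cor:values}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every graph $G$ on $n$ vertices satisfies $\ZDP(G)\le\min\{e(G),\Delta(G)\alpha(G)\}+O(n^{3/2})$.
\item If $G$ is connected and bipartite, then $\ZDP(G)=e(G)+O(n^{3/2})$.
\item For fixed $\chi\ge2$, $\ZDP(K_{m\star\chi})=(\chi-1)m^2+O(m^{3/2})$.
\end{enumerate}
\end{corollary}

Table~\ref{tab:summary} compares these values with those of \cite{Sikora}. In each row the main term for DP-colouring is twice the main term for the Alon--Tarsi number.

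\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
Graph $G$ & $\ZDP(G)$ & Result & $f(G)$, from \cite{Sikora}\\
\midrule
worst case on $n$ vertices & $n^2/4+O(n)$ & Thm.~\ref{thm:main} & $n^2/8+O(n)$\\
connected bipartite & $e(G)+O(n^{3/2})$ & Cor.~\ref{cor:values}(b) & $\lfloor(e(G)-n+1)/2\rfloor$\\
$K_{m\star\chi}$, $\chi$ fixed & $(\chi-1)m^2+O(m^{3/2})$ & Cor.~\ref{cor:values}(c) & $(\chi-1)\lfloor(m-1)^2/2\rfloor$\\
\bottomrule
\end{tabular}
\caption{Universal vertices needed for DP-colouring and for the Alon--Tarsi number.}\label{tab:summary}
\end{table}

\subsection{Method}
The picture behind Sikora's reduction is a common palette of $\chi+k$ colours. The universal vertices take $k$ of them, and each colour class takes one of the others. He makes this exact by applying the dual Cauchy identity to the graph polynomial. A general cover has neither a common palette nor a graph polynomial, so we keep the picture and replace the algebra by probability.

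We use the list of one random universal vertex as the palette and colour $M$ from it. This proposes colours for the vertices of $G$. We then colour the universal vertices by a random greedy process. If the cover is twisted near a vertex $v$, the process may destroy the colour proposed for $v$. A single number $w(v)$ measures this twisting, and it controls two opposite effects. The probability that $v$ loses its proposed colour is at most a small multiple of $w(v)$. On the other hand, the process leaves $\Omega(w(v))$ colours of $v$ untouched, provided that $w(v)$ is not too small. The vertices that lose their proposed colours can therefore be recoloured greedily, in increasing order of $w(v)$.

\subsection{Related work}
The collapse of colour classes to a multigraph is taken from \cite{Sikora}, although no theorem of that paper enters our proofs. Colouring a few universal vertices so as to save a colour at a chosen vertex is the kind of argument used in \cite{BKZ}, and Lemma~\ref{lem:prepare} is a variant of it. The covers in Section~\ref{sec:lower} adapt the complete bipartite example of \cite{BKZ} and the uncolourable covers of complete multigraphs in \cite{BKP}. We include them for completeness; the new results are the upper bounds.

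Colouring one vertex at random and then completing the remaining matchings is a device from fractional list packing, and Lemma~\ref{lem:marginal} is essentially contained in \cite{CCDK,CC}. The principle that non-edges in a neighbourhood produce spare colours in a random colouring is standard \cite{MR}, and our tail estimate follows the exponential method of Freedman \cite{Freedman}. DP-colouring with nearly $\Delta$ colours was recently studied by Dvo\v r\'ak, Kang and Mik\v san\'ik \cite{DKM} in connection with the Borodin--Kostochka conjecture. We know of no earlier improvement of \eqref{eq:old}.

\subsection{Organisation}
Section~\ref{sec:prelim} defines the random process, and Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:miss} estimates how many colours the process leaves untouched. Section~\ref{sec:reduction} contains the main reduction, from which Section~\ref{sec:cons} derives all the upper bounds. Some questions follow in Section~\ref{sec:open}.

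\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and no attempt is made to optimise constants. We write $e(X,Y)$ for the number of edges between disjoint vertex sets $X$ and $Y$. We use without comment that $\chDP$ is monotone under taking subgraphs, and that a $d$-degenerate graph has $\chDP\le d+1$ by greedy colouring.

\begin{lemma}\label{lem:gap}
We have $\chDP(G\vee K_k)=\chi(G)+k$ if and only if $k\ge\ZDP(G)$.
\end{lemma}

\begin{proof}
Colouring a universal vertex removes at most one colour from every other list. Thus adding a universal vertex raises $\chDP$ by at most one, while it raises $\chi$ by exactly one.
\end{proof}

\emph{Boards.} A \emph{$(j,\ell)$-board} is a graph whose vertex set is partitioned into $j$ independent sets of size $\ell$, called \emph{rows}, such that the edges between any two rows form a perfect matching. Its vertices are called \emph{cells}. The closed neighbourhood $N[\xi]$ of a cell $\xi$ has exactly one cell in each row. As $\xi$ ranges over one row, the sets $N[\xi]$ partition the board.

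To \emph{play} a cell $\xi$, delete its row and the set $N[\xi]$. Between two remaining rows, either the matching is still perfect, or exactly one cell in each row is unmatched; in the second case join these two cells. The result is a $(j-1,\ell-1)$-board. No edge between remaining cells is ever removed, so cells that are played in succession lie in distinct rows and are pairwise non-adjacent in the original board.

In \emph{random play} on a $(j,j)$-board we play a uniformly random cell of the current board, and repeat until the board is empty.

\begin{lemma}\label{lem:marginal}
In random play on a $(j,j)$-board, each cell is played with probability $1/j$.
\end{lemma}

\begin{proof}
This is clear for $j=1$. For $j\ge2$, a given cell is played first with probability $1/j^2$, and it is still present after the first step with probability $(j-1)^2/j^2$. By induction it is played with probability $1/j^2+(j-1)/j^2=1/j$.
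\end{proof}

\emph{Columns.} A \emph{column} is a possibly empty set of cells with at most one cell in each row. If the board has $j\ge2$ rows and the column $C$ spans $e(C)$ edges, its \emph{weight} is
\[
w(C)=1-e(C)\Big/\binom j2\in[0,1].
\]
So the weight is zero exactly for cliques that meet every row. A column is \emph{missed} if none of its cells is played.

\section{Lower bounds: shifted matchings}\label{sec:lower}

In the covers of this section all lists are copies of one set. Some edges receive the identity matching, which forces each colour class to be monochromatic. The other edges receive shifts.

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is a connected bipartite graph on $n$ vertices, then $\ZDP(G)\ge e(G)-n+1$.
\item For $m,\chi\ge2$ we have $\ZDP(K_{m\star\chi})\ge(\chi-1)(m-1)^2$.
\end{enumerate}
\end{proposition}

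\begin{proof}
(a) Let $X$ and $Y$ be the sides of $G$, and assume that $\beta=e(G)-n+1\ge1$. We cover $G\vee K_{\beta-1}$ by copies of $\Z_{\beta+1}$. Use the identity on the edges of a spanning tree of $G$ and on all edges at universal vertices. On the $i$-th of the $\beta$ remaining edges, match the colour $a$ at the end in $X$ to the colour $a+i$ at the end in $Y$. In a colouring, the universal vertices leave two values for $G$. The tree then forces one value $a$ on all of $X$ and the other value $a'$ on all of $Y$, and the edge with shift $a'-a$ is violated. Now apply Lemma~\ref{lem:gap}.

(b) Put $\mu=(m-1)^2+1$ and $k=(\chi-1)\mu-\chi=(\chi-1)(m-1)^2-1$. We cover $K_{m\star\chi}\vee K_k$ by copies of $\{1,\dots,\chi-1\}\times\Z_\mu$. Mark one vertex in each part, and use the identity on every edge at a marked or universal vertex. Between any two parts $\mu-1$ edges remain. Direct them all the same way, and give them the $\mu-1$ nonzero shifts of the second coordinate. In a colouring, the marked and universal vertices use every value once, so the parts are monochromatic and have distinct values. Two parts agree in the first coordinate, and one of the edges between them is violated.
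\end{proof}

\begin{corollary}\label{cor:sharp}
For $n\ge2$ we have $\ZDP(n)\ge\lfloor(n-2)^2/4\rfloor$. For $\chi\ge2$ there is a $\chi$-chromatic graph on $\chi+\lceil2\sqrt{\chi-1}\,\rceil$ vertices with DP-chromatic number greater than $\chi$.
\end{corollary}

\begin{proof}
The first statement is Proposition~\ref{prop:lower}(a) for $G=K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$. For $n=\lceil2\sqrt{\chi-1}\,\rceil+2$ it gives $\ZDP(G)\ge\chi-1$, so $G\vee K_{\chi-2}$ proves the second statement.
\end{proof}

\section{Columns missed by random play}\label{sec:miss}

By Lemma~\ref{lem:marginal}, random play never misses a column of weight zero. The next lemma shows that a family of columns with large total weight has many missed members. In such a family the empty column may occur several times.

\begin{lemma}\label{lem:miss}
Consider a family of pairwise disjoint columns of total weight $w\ge200$ in a $(j,j)$-board, where $j\ge4$. With probability at least $1-\exp\bigl(-w/(25600\log j)\bigr)$, random play misses at least $w/64$ of these columns.
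\end{lemma}

\begin{proof}
Suppose that $r\ge3$ rows remain. Discard the columns in which a cell has been played, and restrict the others to the current board. For such a column $C$, let $h(C)=r-|C|$, and let $\bar e(C)$ be the number of non-adjacent pairs of cells in $C$. Put
\[
S=\frac1r\sum_Ch(C),\qquad T=\sum_C\bar e(C)\Big/\binom r2,\qquad \Psi_r=S+\frac T8 .
\]
At the start, at most $h(C)(j-1)+\bar e(C)$ pairs of rows are not joined by an edge inside $C$. Hence $w\le2S+T$ and $\Psi_j\ge w/8$. Each column contributes at most $h(C)/r+|C|/r=1$ to $\Psi_r$, so at least $\Psi_3-3$ columns are missed in the end.

Fix the state with $r\ge4$ rows, and let $\xi$ be the next cell played. We write $\Psi=\Psi_r$, and primes denote the values after this step.

\emph{Step 1: the drift.} Let $d_C(\xi)$ be the number of neighbours of $\xi$ in $C$. If $\xi\in C$, then $C$ is discarded. Otherwise $h(C)$ increases by $d_C(\xi)$, and it also decreases by one if $C$ does not meet the row of $\xi$. Every cell has $r-1$ neighbours, so
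\begin{equation}\label{eq:boundary}
\sum_{\xi\notin C}d_C(\xi)=|C|(r-1)-2e(C)=|C|\,h(C)+2\bar e(C).
\end{equation}
The sum of the new values of $h(C)$ over all $\xi\notin C$ is therefore
\[
(r^2-|C|)\,h(C)-r\,h(C)+|C|\,h(C)+2\bar e(C)=r(r-1)\,h(C)+2\bar e(C).
\]
Dividing by $r^2(r-1)$ and summing over $C$ gives $\E S'=S+T/r$.

No new non-adjacent pairs arise. A non-adjacent pair $\zeta,\eta\in C$ ceases to be counted only if $\xi\in C$, or $\zeta$ or $\eta$ is deleted, or the edge $\zeta\eta$ is added. In the last case $\xi$ is adjacent to the neighbour of $\zeta$ in the row of $\eta$. This accounts for at most $r+2(2r-1)+(r-1)\le6r$ choices of $\xi$. Thus each pair is lost with probability at most $6/r$, so $\E T'\ge T-6T/r$ and
\begin{equation}\label{eq:drift}
\E\Psi'\ge\Psi .
\end{equation}

\emph{Step 2: the variance.} Up to an additive term that does not depend on $\xi$, we have $\Psi'=X_1-X_2-X_3-X_4$, where
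\begin{itemize}
\item $(r-1)X_1=\sum_{C\not\ni\xi}d_C(\xi)$;
\item $(r-1)X_2=h(C)$ if $\xi$ lies in the column $C$, and $X_2=0$ if it lies in none;
\item $(r-1)X_3$ is the number of columns that do not meet the row of $\xi$;
\item $8\binom{r-1}2X_4$ is the number of non-adjacent pairs that are lost.
\end{itemize}
Each $X_i$ is nonnegative and takes its values in an interval of length $2$. Indeed, $X_1,X_2\le1$, and the number of columns that meet a given row lies between $0$ and $r$. At most $\binom r2$ pairs are lost with a discarded column, at most $r-1$ with each of the $2r-1$ deleted cells, and at most $\binom{r-1}2$ through added edges. Hence $X_4\le(3r-2)/(4r-8)\le2$. By \eqref{eq:boundary} and Step~1,
\[
\E X_1\le\frac S{r-1}+\frac Tr,\qquad \E X_2\le\frac S{r-1},\qquad \E X_3=\frac S{r-1},\qquad \E X_4\le\frac{3T}{4(r-2)},
\]
and each of these bounds is at most $12\Psi/r$. It follows that
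\[
\Var X_i\le\E(X_i-\min X_i)^2\le2\,\E X_i\le24\Psi/r .
\]
Consequently $\Var\Psi'\le400\Psi/r$ and $|\Psi'-\E\Psi'|\le8$.

\emph{Step 3: the lower tail.} Since $e^x\le1+x+x^2$ for $|x|\le1$, Step~2 and \eqref{eq:drift} give
\begin{equation}\label{eq:mgf}
\E e^{-\theta\Psi'}\le\exp\bigl(-\theta(1-400\theta/r)\Psi\bigr)\qquad(0<\theta\le1/8).
\end{equation}
Put $\lambda=\lambda_3=1/(800\log j)$, and $\lambda_r=\lambda_{r-1}(1-400\lambda/r)$ for $4\le r\le j$. Then $\lambda_r\le\lambda$ for all $r$, and $\lambda_j\ge\lambda(1-400\lambda\log j)=\lambda/2$. Applying \eqref{eq:mgf} with $\theta=\lambda_{r-1}$ at each step, we obtain
\[
\E e^{-\lambda\Psi_3}\le e^{-\lambda_j\Psi_j}\le e^{-\lambda w/16}.
\]
By Markov's inequality, $\Prob(\Psi_3\le w/32)\le e^{-\lambda w/32}$. Outside this event, more than $w/32-3\ge w/64$ columns are missed.
\end{proof}

\section{Removing the universal vertices}\label{sec:reduction}

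We now show that a cover of $G\vee K_k$ has a colouring whenever the quotient multigraph can be coloured greedily with some room to spare. A short deterministic stage first deals with the vertices that are only slightly twisted (Lemma~\ref{lem:prepare}). The random stage is Proposition~\ref{prop:reduction}.

In this section $G$ has $n$ vertices and is partitioned into nonempty independent sets $V_1,\dots,V_p$, where $p\ge2$. Put
\[
q=p+k,\qquad\kappa=\lceil\log^3q\rceil .
\]
We assume that $q$ exceeds a sufficiently large absolute constant and that
\begin{equation}\label{eq:standing}
k\ge2\kappa n+4 .
\end{equation}
Fix a $q$-fold cover of $G\vee K_k$. After enlarging the matchings if necessary, the lists of the universal vertices form a $(k,q)$-board.

A \emph{position} is reached by playing some cells, each of which colours the corresponding universal vertex. It consists of a $(j,\ell)$-board $\B$ with $\ell=j+p$ and, for each $v\in V(G)$, the set $A(v)$ of colours in $L(v)$ that are adjacent to no played cell. The \emph{surplus} of $v$ is
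\[
s(v)=|A(v)|-\ell .
\]
It starts at zero and never decreases. It increases whenever we play a cell with no neighbour in $A(v)$.

For $c\in A(v)$ let $C(c)$ be the set of cells of $\B$ adjacent to $c$. These sets are pairwise disjoint columns, the \emph{columns of $v$}. We call $v$ \emph{aligned} if its columns are cliques and cover $\B$. Finally, put
\[
U=\{v\in V(G):s(v)\ge1\},\qquad u=|U|.
\]

\begin{lemma}\label{lem:prepare}
There is a position with $\ell\ge q-2\kappa u$ in which every vertex of $G$ is aligned or has surplus at least $\kappa$.
\end{lemma}

\begin{proof}
Suppose that $s(v)<\kappa$ and that $v$ is not aligned. If some cell lies in no column of $v$, play it. Otherwise some column $C(c)$ of $v$ contains non-adjacent cells $\zeta$ and $\eta$. Play $\zeta$, which removes $c$ from $A(v)$ and leaves $\eta$ on the board, and then play $\eta$. In either case $s(v)$ increases after at most two plays.

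Repeat this as long as possible. Each round increases $\sum_v\min\{s(v),\kappa\}$, a sum that is at most $\kappa u\le\kappa n$. So at most $2\kappa u$ cells are played, and by \eqref{eq:standing} at least four rows remain throughout.
\end{proof}

From now on we fix such a position. Let $w(v)$ be the total weight of the columns of $v$. Call an edge of $\B$ \emph{external for $v$} if it does not lie inside a column of $v$. Since $\B$ has $\ell\binom j2$ edges,
\begin{equation}\label{eq:weight}
w(v)=s(v)+\#\{\text{edges external for }v\}\Big/\binom j2 .
\end{equation}
In particular, a vertex that is not aligned belongs to $U$ and has $w(v)\ge\kappa$.

The next statement allows us to ignore the edges at a small set $R$ of vertices with positive surplus. For Theorem~\ref{thm:collapse} the case $R=\varnothing$ is enough.

\begin{proposition}\label{prop:reduction}
Let $R\subseteq U\cap V_2$, and put
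\[
b_i=e(V_i\setminus R,\ V_1\cup\dots\cup V_{i-1}),\qquad \sigma_i=\ell-(i-1)-b_i\qquad(1\le i\le p).
\]
The cover has a colouring provided that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma_i\ge\max\{1,1000u\}$ for all $i$;
\item $\sigma_i\sigma_{i'}\ge1000un^2$ for all $i\ne i'$;
\item $\sigma_i\ge1000|R|n$ for all $i\ne2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: colouring the multigraph.} Choose a row $y$ of $\B$ uniformly at random. We select cells $\xi_1,\dots,\xi_p\in y$, called \emph{labels}, one after another. The \emph{proposal} of a vertex $v\in V_i\setminus R$ is the neighbour of $\xi_i$ in $A(v)$, if there is one. Vertices of $R$ have no proposal. The label $\xi_i$ is chosen uniformly among the cells of $y$ that differ from the earlier labels and make no proposal in $V_i$ adjacent to a proposal in an earlier class.

Each of the $b_i$ edges excludes at most one cell, so there are always at least $\sigma_i$ choices. Hence, for $i\ne i'$ and nonnegative functions $\varphi,\psi$ on $y$,
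\begin{equation}\label{eq:spread}
\E\bigl[\varphi(\xi_i)\mid y\bigr]\le\frac1{\sigma_i}\sum_{\xi\in y}\varphi(\xi),\qquad
\E\bigl[\varphi(\xi_i)\psi(\xi_{i'})\mid y\bigr]\le\frac1{\sigma_i\sigma_{i'}}\sum_{\xi\in y}\varphi(\xi)\sum_{\xi\in y}\psi(\xi).
\end{equation}

\emph{Step 2: colouring the universal vertices.} Delete the disjoint sets $N[\xi_1],\dots,N[\xi_p]$ from $\B$. Every row, including $y$, keeps $\ell-p=j$ cells. Complete the matchings in any way to obtain a $(j,j)$-board $\B'$. Random play on $\B'$ colours all remaining universal vertices.

A colour $c\in A(v)$ is \emph{free} if no cell of $C(c)$ is played. It is \emph{blocked} if it is adjacent to the proposal of a neighbour of $v$, and \emph{spare} if it is free and not blocked. A vertex outside $R$ \emph{fails} if it has no proposal or its proposal is not free.

\emph{Step 3: the probability of failure.} Let $v\in V_i\setminus R$. If $v$ is aligned, then it has a proposal $c$, and the clique $C(c)$ contains $\xi_i$. Thus $C(c)\subseteq N[\xi_i]$ has been deleted, and $v$ does not fail. So every failing vertex lies in $U$ and has $w(v)\ge\kappa$.

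In general, let $\varphi_v(\xi)$ be the proportion of the $j-1$ edges of $\B$ at $\xi$ that are external for $v$. We claim that
\begin{equation}\label{eq:failcond}
\Prob(v\text{ fails}\mid y,\xi_1,\dots,\xi_p)\le\varphi_v(\xi_i).
\end{equation}
If $v$ has no proposal, then $\varphi_v(\xi_i)=1$. Suppose that its proposal is $c$. For every cell of $C(c)\setminus N[\xi_i]$, the edge from $\xi_i$ to the row of that cell is external. So at most $(j-1)\varphi_v(\xi_i)$ cells of $C(c)$ belong to $\B'$, and \eqref{eq:failcond} follows from Lemma~\ref{lem:marginal}. Since $y$ is a uniformly random row, \eqref{eq:weight} gives
\begin{equation}\label{eq:rowmean}
\E\sum_{\xi\in y}\varphi_v(\xi)=w(v)-s(v)\le w(v).
\end{equation}
Together with \eqref{eq:spread}, this yields
\begin{equation}\label{eq:fail}
\Prob(v\text{ fails})\le w(v)/\sigma_i .
\end{equation}

\emph{Step 4: the weight that remains.} Let $v\in V_i$ be a vertex that is not aligned. Let $w'(v)$ be the total weight in $\B'$ of the columns $C(c)\cap\B'$, taken over the unblocked colours $c\in A(v)$. The boards $\B$ and $\B'$ have the same number of rows, so deleting cells does not reduce the weight of a column. Weight is lost only through blocked colours and through the edges added in Step~2.

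To account for the added edges, order the rows. For a non-adjacent pair $\zeta,\eta$ in a column of $v$, with $\zeta$ in the earlier row, call the neighbour of $\zeta$ in the row of $\eta$ the \emph{witness} of the pair. The edge $\zeta\eta$ can be added only if the witness is deleted. For $\xi\in y$, let $\binom j2g_v(\xi)$ be the number of such pairs with witness in $N[\xi]$. There is at most one of them for any two rows, and the sets $N[\xi]$ partition $\B$. Hence
\[
g_v(\xi)\le1,\qquad\sum_{\xi\in y}g_v(\xi)\le w(v).
\]

For $i'\ne i$, let $\psi_{v,i'}(\xi)$ be $g_v(\xi)$ plus the sum of $w(C(c))$ over the colours $c\in A(v)$ that are blocked by proposals in $V_{i'}$ when $\xi_{i'}=\xi$. A fixed neighbour of $v$ blocks at most one colour for each label, and it blocks different colours for different labels. Therefore
\begin{equation}\label{eq:psi}
\psi_{v,i'}(\xi)\le2|V_{i'}|,\qquad\sum_{\xi\in y}\psi_{v,i'}(\xi)\le2|V_{i'}|\,w(v).
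\end{equation}
Put $D_v=\sum_{i'\ne i}\psi_{v,i'}(\xi_{i'})$. Then $D_v\le2n$ and $w'(v)\ge w(v)-D_v-1$, where the last term accounts for $g_v(\xi_i)$. Call $v$ \emph{damaged} if $D_v>w(v)/3$. This event depends only on $y$ and the labels. If $v$ is not damaged, then $w'(v)\ge w(v)/2\ge\kappa/2$.

\emph{Step 5: aligned vertices of $R$.} Let $v\in R$ be aligned, and put $s=s(v)\ge1$. We show that
\begin{equation}\label{eq:R}
\Prob(v\text{ has no spare colour})\le\frac3{1000|R|}.
\end{equation}
For $c\in A(v)$ put $h(c)=j-|C(c)|$. The $\ell+s$ columns of $v$ partition $\B$, so $\sum_ch(c)=js$. Let $c_i$ be the colour whose column contains $\xi_i$. The colours $c_1,\dots,c_p$ are distinct; call the other $j+s$ colours of $A(v)$ \emph{ordinary}. Only $j$ cells are played in Step~2, so at least $s$ ordinary colours are free.

Condition on $y$ and the labels, and let $x(c)=|C(c)\setminus\B'|$. At most one cell of the clique $C(c)$ is played. By Lemma~\ref{lem:marginal}, the colour $c$ is therefore free with probability exactly $(h(c)+x(c))/j$. The set $N[\xi_i]$ has $j$ cells and contains $C(c_i)$, so the sum of $x(c)$ over the ordinary colours is at most $\sum_ih(c_i)$. Hence the conditional expectation of the number of ordinary colours that are both free and blocked is at most
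\[
\frac1j\Bigl(\sum_{c\text{ blocked}}h(c)+\sum_{i=1}^ph(c_i)\Bigr).
\]
All neighbours of $v$ in $G$ lie outside $V_2$. By \eqref{eq:spread}, (a), (c) and $|R|\le u$, the unconditional expectation is at most
\[
s\Bigl(\sum_{i\ne2}\frac{|V_i|+1}{\sigma_i}+\frac1{\sigma_2}\Bigr)\le\frac{3s}{1000|R|}.
\]
If $v$ has no spare colour, then at least $s$ ordinary colours are free and blocked. So \eqref{eq:R} follows from Markov's inequality.

\emph{Step 6: the bad events.} Consider the following six events. None can occur if $U=\varnothing$, and the last three cannot occur if $R=\varnothing$.
\begin{enumerate}[label=\textup{(E\arabic*)},itemsep=3pt]
\item \emph{Some vertex $v$ that is neither aligned nor damaged has fewer than $w(v)/128$ spare colours.} Apply Lemma~\ref{lem:miss} to $\B'$ and the columns of the unblocked colours of $v$. Since $n,j\le q$ and $q$ is large, the event has probability at most $q\exp\bigl(-\kappa/(51200\log q)\bigr)\le0.1$.

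\item \emph{The sum of $1/w(v)$ over the failing vertices is at least $1/256$.} By \eqref{eq:fail} and (a), this sum has expectation at most $1/1000$. So the probability is at most $0.256$.

\item \emph{Some failing vertex is damaged.} Such a vertex $v\in V_i$ lies in $U$ and has $w(v)<3D_v\le6n$. By \eqref{eq:failcond}, \eqref{eq:spread}, \eqref{eq:psi}, \eqref{eq:rowmean} and (b), the probability for a given such $v$ is at most
\[
\frac3{w(v)}\,\E\bigl[\varphi_v(\xi_i)D_v\bigr]\le6w(v)\sum_{i'\ne i}\frac{|V_{i'}|}{\sigma_i\sigma_{i'}}\le\frac{36}{1000u}.
\]
So the event has probability at most $0.036$.

\item \emph{Some vertex $v\notin V_2$ with $w(v)<256|R|$ fails.} By \eqref{eq:fail} and (c), the probability is at most $0.256$.

\item \emph{Some vertex of $R$ that is not aligned is damaged.} By \eqref{eq:spread}, \eqref{eq:psi} and (c), the probability is at most $6|R|\sum_{i\ne2}|V_i|/\sigma_i\le0.006$.

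\item \emph{Some aligned vertex of $R$ has no spare colour.} By \eqref{eq:R}, the probability is at most $0.003$.
\end{enumerate}
These bounds add up to less than $1$. Fix an outcome in which none of the six events occurs.

\emph{Step 7: colouring $G$.} Give every vertex outside $R$ that does not fail its proposal. These colours are free, and they are pairwise non-adjacent by Step~1. Next give every vertex of $R$ a spare colour. Such colours exist because (E1), (E5) and (E6) do not occur, and they are pairwise non-adjacent because $R$ is independent.

Finally, treat the failing vertices in nondecreasing order of $w(v)$. A failing vertex $v$ has at least $w(v)/128$ spare colours, as (E1) and (E3) do not occur. Since (E2) does not occur, the number of failing vertices treated before $v$ is at most
\[
w(v)\sum_{v'\text{ fails}}\frac1{w(v')}<\frac{w(v)}{256}.
\]
If $v\in V_2$, then $v$ has no neighbour in $R$. Otherwise $|R|\le w(v)/256$, since (E4) does not occur. Thus fewer than $w(v)/128$ neighbours of $v$ have received a spare colour so far, and each of them rules out at most one spare colour of $v$. Give $v$ one that remains. This completes the colouring.
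\end{proof}

\section{The multigraph bound and its consequences}\label{sec:cons}

It remains to verify the hypotheses of Proposition~\ref{prop:reduction}. For a general graph we give every class slack of order $n^{3/2}$. For the extremal problem only one class can be short of room, and the set $R$ supplies what it needs.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
We may assume that $p=\chi(G)\ge2$. Since $\ZDP(G)$ is finite for every $G$ \cite{BKZ}, we may also assume that $n$ is large. Order the classes so that each sends at most $d(M)$ edges to the earlier ones, and put $k=d(M)+\lceil33n^{3/2}\rceil$. Then $\kappa=O(\log^3n)$, so \eqref{eq:standing} holds.

Given a $(p+k)$-fold cover of $G\vee K_k$, take a position as in Lemma~\ref{lem:prepare} and let $R=\varnothing$. For every $i$,
\[
\sigma_i\ge k-2\kappa n-d(M)\ge32n^{3/2}.
\]
As $u\le n$, conditions (a)--(c) of Proposition~\ref{prop:reduction} hold. Hence $\ZDP(G)\le k$.
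\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
A colour class is incident with at most $\min\{e(G),\Delta(G)\alpha(G)\}$ edges, and a part of $K_{m\star\chi}$ is incident with $(\chi-1)m^2$ edges. So the upper bounds follow from Theorem~\ref{thm:collapse}. The lower bounds in (b) and (c) follow from Proposition~\ref{prop:lower}.
\end{proof}

\subsection*{Graphs of small order}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $F$ be a graph as in the theorem, and write $q=\chi(F)$. Let $Q$ be the largest integer with $Q^2<4(q-1)$. Then
\[
|V(F)|-q\le Q-2,\qquad q-1>Q^2/4,\qquad \kappa=\lceil\log^3q\rceil=O(\log^3Q).
\]
Fix a proper $q$-colouring of $F$. Let $V_1,\dots,V_p$ be its classes with at least two vertices, of sizes $m_1\ge\dots\ge m_p$. If $p\le1$, then $F$ is $(q-1)$-degenerate and we are done. Otherwise let $G$ be the subgraph induced by these classes, and put $n=|V(G)|$ and $k=q-p$. Then $F\subseteq G\vee K_k$ and
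\begin{equation}\label{eq:sizes}
\sum_{i=1}^p(m_i-1)\le Q-2 .
\end{equation}
Hence $p\le Q$ and $n\le2Q$, and \eqref{eq:standing} holds for large $q$. Consider a $q$-fold cover of $G\vee K_k$ and a position as in Lemma~\ref{lem:prepare}.

\emph{The classes other than $V_2$.} We have $b_1=0$. For $i\ge3$ put $a=m_i-1$. By \eqref{eq:sizes} we have $a\le Q/i\le Q/3$, and the classes before $V_i$ contain at most $Q-a+i$ vertices. Therefore
\[
b_i\le(a+1)(Q-a+i)\le a(Q-a)+3Q\le\tfrac29Q^2+3Q .
\]
Since $\ell\ge Q^2/4-4\kappa Q$ and $\frac14-\frac29=\frac1{36}$, it follows for large $q$ that
\begin{equation}\label{eq:others}
\sigma_i\ge Q^2/40\qquad(i\ne2).
\end{equation}
This holds for every choice of $R$, and it remains true if $V_1$ and $V_2$ are interchanged.

\emph{The class $V_2$.} We claim that, possibly after interchanging $V_1$ and $V_2$, the set $R$ can be chosen so that
\begin{equation}\label{eq:second}
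|R|\le\kappa^2,\qquad\sigma_2\ge\max\{1,\kappa u\}.
\end{equation}
Now $\sigma_2$ is an integer, and $\sigma_2=\ell-1-b_2>Q^2/4-2\kappa u-b_2$. So it suffices to find $R$ with $|R|\le\kappa^2$ and
\begin{equation}\label{eq:goal}
b_2\le Q^2/4-3\kappa u .
\end{equation}
Put $t=Q-m_1-m_2$. By \eqref{eq:sizes} we have $t\ge0$, and the classes $V_3,\dots,V_p$ contain at most $2t$ vertices altogether. If $m_2<Q/3$, take $R=\varnothing$. Then $b_2\le m_2(Q-m_2)\le2Q^2/9$, which gives \eqref{eq:goal} because $u\le2Q$.

Otherwise $m_1,m_2\ge Q/3$. Interchange $V_1$ and $V_2$ if necessary so that $|U\cap V_2|\ge|U\cap V_1|$, and let $R$ consist of $\min\{|U\cap V_2|,\kappa^2\}$ vertices of $U\cap V_2$. Then
\[
b_2\le m_1m_2-\frac{|R|Q}3\le\frac{(Q-t)^2}4-\frac{|R|Q}3\le\frac{Q^2}4-\frac{(t+|R|)Q}4 .
\]
If $|R|=\kappa^2$, then $(t+|R|)Q/4\ge\kappa^2Q/4\ge3\kappa u$. If not, then $R=U\cap V_2$, so $u\le2(t+|R|)$ and $(t+|R|)Q/4\ge uQ/8\ge3\kappa u$. This proves \eqref{eq:goal}, and with it \eqref{eq:second}.

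\emph{Conclusion.} Recall that $u\le n\le2Q$, that $\kappa=O(\log^3Q)$, and that $\kappa$ is large. Conditions (a) and (c) of Proposition~\ref{prop:reduction} follow directly from \eqref{eq:others} and \eqref{eq:second}. The same inequalities give $\sigma_i\sigma_{i'}\ge\kappa uQ^2/40\ge1000un^2$ for $i\ne i'$, which is condition (b). So the cover has a colouring, and $\chDP(F)=q$.
\end{proof}

\subsection*{The worst case on $n$ vertices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is in Corollary~\ref{cor:sharp}. For the upper bound let $G$ have $n$ vertices. If $G$ has no edges, then $\ZDP(G)=0$, so assume that $\chi(G)\ge2$. Put $k=\lfloor n^2/4\rfloor$ and $q=\chi(G)+k$. Then $q-1>n^2/4$, and hence
\[
|V(G\vee K_k)|-q=n-\chi(G)\le n-2<2\sqrt{q-1}-2 .
\]
For large $n$, Theorem~\ref{thm:few} gives $\chDP(G\vee K_k)=q$.
\end{proof}

\section{Open problems}\label{sec:open}

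\begin{question}
What is the linear term of $\ZDP(n)$? For large $n$, Theorem~\ref{thm:main} places $\lfloor n^2/4\rfloor-\ZDP(n)$ between $0$ and $n-1$. It would already be interesting to know $\ZDP(K_{m,m})$ exactly.
\end{question}

\begin{question}
Does $\ZDP(G)\le e(G)$ hold for every graph? Corollary~\ref{cor:values} proves this asymptotically when $e(G)$ is much larger than $n^{3/2}$, and shows that the coefficient $1$ cannot be lowered.
\end{question}

\begin{question}
DP-colouring extends to multigraphs \cite{BKP}, and $\chDP(M)\le d(M)+1$. If $G$ is complete multipartite with quotient multigraph $M$, is $\ZDP(G)=\chDP(M)+o(n^2)$? This would be a closer counterpart of the exact formula in \cite{Sikora}.
\end{question}

\begin{question}
What is the order of $\ZDP(G(n,1/2))$? With high probability the independence number is $O(\log n)$, so Corollary~\ref{cor:values}(a) gives $O(n^{3/2})$. This bound comes entirely from the error term of Theorem~\ref{thm:collapse}.
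\end{question}

\end{document}
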